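\documentclass{article}
\usepackage{amsmath,amssymb,latexsym,hyperref}
\title{Homological dimensions of Fr\'echet algebras of smooth functions holomorphic in part of the variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\DeclareMathOperator{\ds}{ds}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\db}{db}
\DeclareMathOperator{\hd}{dh}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\re}{Re}
\newcommand{\M}{\mathcal M}
\newcommand{\Oh}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Hc}{\mathcal H}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\prot}{\mathbin{\widehat\otimes}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\const}{\mathrm{const}}
\newcommand{\vtl}{\vartriangleleft}
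\newcommand{\vtr}{\vartriangleright}
\renewcommand{\phi}{\varphi}

\begin{document}
\maketitle

The purpose of this paper is to establish the following result.

\begin{thm}\label{t1}
Let $\M$ be a smooth real manifold of dimension $m\ge0$, let $X$ be a connected Stein manifold of dimension $n\ge0$, and let $A(\M,X)$ be the Fr\'echet algebra of smooth functions on $\M\times X$ that are holomorphic along $X$.

{\rm(a)} If $n\le1$, or if the space $\Oh(X)$ of holomorphic functions has a Schauder basis, then the small global dimension, the global dimension and the bidimension, in the sense of~{\rm\cite{helem}}, satisfy
\[
\ds A(\M,X)=\dg A(\M,X)=\db A(\M,X)=m+n.
\]

{\rm(b)} For every $n\ge2$ there is a bounded domain of holomorphy $X\subset\C^n$ such that, for all $\M$,
\[
\dg A(\M,X)=\db A(\M,X)=\infty .
\]
\end{thm}

For $n=0$ this is Ogneva's theorem on $C^\infty(\M)$~\cite{ogn}, which we use in the proof. For $m=0$ the equalities $\dg=\db=n$ were obtained by Taylor for polydomains~\cite{tay}, and by Pirkovskii for Stein manifolds \textit{of Liouville type}, that is, those on which every plurisubharmonic function bounded from above is constant~\cite[Corollary~4.4]{pir}. The weak (flat) dimensions of $\Oh(X)$ always equal $n$; see~\cite[Section~3]{pir}. The survey~\cite[Examples~2 and~4]{tori} records the question whether the bimodule Koszul resolution is admissible for every domain of holomorphy. It also suggests that $\Oh(X)$ may always satisfy Van den Bergh's condition, which would give $\dg\Oh(X)=\db\Oh(X)=n$ for all $X$.

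The basis hypothesis in~(a) holds for manifolds of Liouville type~\cite{akt}. By a theorem of Zakharyuta and Aytuna (see~\cite{ayt}) it also holds for all \textit{hyperconvex} Stein manifolds, in particular for bounded strictly pseudoconvex domains. Part~(b) shows that the hypothesis cannot be dropped in any dimension $n\ge2$, and it answers both questions of~\cite{tori} negatively. Together the two parts give a domain $X\subset\C^2$ for which $\Oh(X)$ has no basis; the existence of a basis in $\Oh(X)$ is mentioned as an open problem in~\cite{ad}. We do not compute $\ds$ for the domains in~(b).

In~(a) we solve the Koszul equations separately for each basis vector, with estimates on all compact sets at once, by the Ohsawa--Takegoshi theorem. In~(b) we construct a curve $Y\subset X$ for which the module $\Oh(Y)$ has infinite homological dimension. A homotopy in its resolution would have to respect three incompatible norms. The idea of playing several norms against one another goes back to the nuclear spaces without a basis of Zobin and Mityagin~\cite{zm}.

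\medskip

1. We first fix the notation and reduce the theorem to three statements. Manifolds are nonempty and second countable. Algebras and modules are unital, complex and Fr\'echet. A complex is \textit{admissible} if it has a continuous linear contracting homotopy, and $\hd_A F$ is the least length of an admissible projective resolution of the $A$-module $F$. The numbers $\dg A$ and $\ds A$ are the suprema of $\hd_AF$ over all modules and over finite-dimensional modules, respectively. Further, $\db A=\hd_{A^e}A$, where $A^e=A\prot A^{op}$. One always has $\ds A\le\dg A\le\db A$~\cite{helem}. By~\cite{groth},
\[
A(\M,X)=C^\infty(\M)\prot\Oh(X),\qquad \Oh(X_1)\prot\Oh(X_2)=\Oh(X_1\times X_2).
\]
We write $\|f\|_K=\sup_K|f|$.

The \textit{bar resolution} of $F$ consists of the free modules $\B_q=A\prot A^{\prot q}\prot F$, with the differential
\begin{equation}\label{bar}
b(a_0\ot\cdots\ot a_{q+1})=\sum_{l=0}^{q}(-1)^l a_0\ot\cdots\ot a_la_{l+1}\ot\cdots\ot a_{q+1}.
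\end{equation}
For $F=A$ it is also a free resolution over $A^e$. By the comparison theorem, every chain endomorphism of $\B$ lifting the identity of $F$ is homotopic to the identity. Hence $\hd F<d$ if and only if some such endomorphism vanishes in all degrees $\ge d$. In that case the homotopy gives a morphism
\begin{equation}\label{bhb}
h:\B_d\to\B_{d+1}\quad\text{with}\quad bhb=b\ \text{ on }\B_{d+1}.
\end{equation}

For nonzero algebras $A$ and $A'$ we have
\[
\db(A\prot A')\le\db A+\db A',\qquad \dg(A\prot A')\ge\dg A.
\]
The first inequality follows by tensoring resolutions. For the second, note that a projective resolution of $F\prot A'$ over $A\prot A'$ is also projective over $A$, and that $F$ is a retract of the $A$-module $F\prot A'$.

Since $\db C^\infty(\M)=m$ by~\cite{ogn}, part~(a) reduces to the estimates $\ds A(\M,X)\ge m+n$ (Section~2) and $\db\Oh(X)\le n$ (Sections~3 and~4). For part~(b) it is enough to find a bounded domain of holomorphy $X\subset\C^2$ with $\dg\Oh(X)=\infty$ (Sections~5--7) and to multiply it by a polydisc.

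\medskip

2. The lower estimate is standard and needs no hypothesis on $X$.

\begin{prop}\label{p1}
$\ds A(\M,X)\ge m+n$.
\end{prop}

$\vtl$ Put $A=A(\M,X)$ and $q=m+n$, and let $\C_0$ be the one-dimensional module given by a point of $\M\times X$. Choose $f_1,\dots,f_q\in A$ which vanish at this point and are local coordinates there, $m$ on $\M$ and $n$ on $X$. Let $D_1,\dots,D_q$ be the corresponding partial derivatives at the point. The form $(a_1,\dots,a_q)\mapsto D_1a_1\cdots D_qa_q$ is a cocycle of the standard complex computing $\Ext_A(\C_0,\C_0)$. It takes the value $1$ on $\sum_\pi\operatorname{sgn}(\pi)f_{\pi(1)}\ot\cdots\ot f_{\pi(q)}$. Every coboundary vanishes on this tensor, because $A$ is commutative. So $\Ext^q_A(\C_0,\C_0)\ne0$. $\vtr$

\medskip

3. The upper estimate rests on division with simultaneous bounds. Let $Z$ be a connected pseudoconvex open set in a complex Euclidean space, and let $t_1,\dots,t_p$ be some of the coordinates. Put
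\[
Z_l=Z\cap\{t_{l+1}=\dots=t_p=0\},\qquad 0\le l\le p.
\]
Take a continuous plurisubharmonic exhaustion $\rho\ge0$ of $Z$ that vanishes on a ball, and let $\|\cdot\|_j$ be the supremum norm on $K_j=\{\rho\le j\}$. We say that a solution $u$ of an equation with datum $F$ is \textit{controlled} if for every $j$
\[
\|u\|_j\le C_j\|F\|_{j'},
\]
where $C_j$ and $j'=j'(j)$ do not depend on $F$. The same $u$ must serve for all $j$, but it need not depend linearly on $F$.

We use the Ohsawa--Takegoshi theorem~\cite{ot} in the following form. Let $\phi$ be plurisubharmonic on a pseudoconvex open set $Z'$, and let $s$ be a coordinate. Then every holomorphic function $f$ on $Z'\cap\{s=0\}$ has a holomorphic extension $\tilde f$ to $Z'$ with
\[
\int_{Z'}|\tilde f|^2e^{-\phi}(1+|s|^2)^{-2}\le C\int_{Z'\cap\{s=0\}}|f|^2e^{-\phi},
\]
provided the right side is finite. Here $C$ is an absolute constant.

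\begin{prop}\label{p2}
If $F\in\Oh(Z)$ vanishes on $Z_{l-1}$, then there is a controlled $G\in\Oh(Z)$ such that $F=t_lG$ on $Z_l$.
\end{prop}

$\vtl$ We may assume that $\|F\|_0=1$. The constants below do not depend on $F$. The function $f=F/t_l$ is holomorphic on $Z_l$, and the Schwarz lemma in the variable $t_l$ gives $|f|\le C_j\|F\|_{j+1}$ on $Z_l\cap K_j$. Therefore
\[
I_j:=\int_{Z_l\cap K_j}\frac{|f|^2}{1+|F|^2}
\le\int_{Z_l\cap K_j}\min\bigl(|t_l|^{-2},C_j^2\|F\|_{j+1}^2\bigr)
\le C_j'(1+\log\|F\|_{j+1}).
\]
Put $\alpha_j=\log(2^j\max(I_j,1))$ and
\[
\phi=\log(1+|F|^2)+\sum_{j\ge1}\alpha_j\max(\rho-j+2,0).
\]
The sum is locally finite, so $\phi$ is plurisubharmonic. The sum is at least $\alpha_j$ where $\rho\ge j-1$, so $\int_{Z_l}|f|^2e^{-\phi}\le1$. Extending $f$ successively to $Z_{l+1},\dots,Z_p=Z$, we obtain $G\in\Oh(Z)$ with
\[
\int_Z|G|^2e^{-\phi}\prod_{s>l}(1+|t_s|^2)^{-2}\le C^{p-l}.
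\]
The mean value inequality now gives
\[
\|G\|_j\le C_j''\max_{K_{j+1}}e^{\phi/2}\le C_j'''\|F\|_{j+3}(1+\log\|F\|_{j+3})^{c_j}.
\]
Since $Z$ is connected and $K_0$ contains a ball, the two-constants theorem provides $j'$ and $\theta\in(0,1)$, independent of $F$, such that
\[
\|F\|_{j+3}\le\|F\|_0^{\theta}\|F\|_{j'}^{1-\theta}=\|F\|_{j'}^{1-\theta}.
\]
This gain absorbs the logarithmic factor. $\vtr$

\medskip

Let $\partial$ be the differential of the Koszul complex $\Oh(Z)\ot\bigwedge(e_1,\dots,e_p)$, with $\partial e_l=t_l$. By a cycle of degree $0$ we mean a function vanishing on $Z_0$.

\begin{prop}\label{p3}
For every cycle $c$ the equation $\partial u=c$ has a controlled solution.
\end{prop}

$\vtl$ We prove the following by induction on $l$: if $c$ involves only $e_1,\dots,e_l$ and its restriction to $Z_l$ is a cycle, then there is a controlled $u$, involving only $e_1,\dots,e_l$, with $\partial u=c$ on $Z_l$. For $l=0$ take $u=0$.

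For $l\ge1$ write $c=c'+e_l\wedge c''$, where $c'$ and $c''$ do not involve $e_l$. The restriction of $c'$ to $Z_{l-1}$ is a cycle, so $c'=\partial u'$ there for a controlled $u'$. By Proposition~\ref{p2}, $c'-\partial u'=t_lv$ on $Z_l$ for a controlled $v$. Put $u=u'+e_l\wedge v$. On $Z_l$ we have
\[
c-\partial u=e_l\wedge(c''+\partial v).
\]
In degree $0$ the right side is absent. In positive degrees it is a cycle, so $t_l(c''+\partial v)=0$ on $Z_l$, and it vanishes as well. $\vtr$

\medskip

4. A basis allows us to turn these solutions into linear operators.

\begin{thm}\label{t2}
Let $X$ be a connected Stein manifold of dimension $n$. If $n\le1$ or $\Oh(X)$ has a Schauder basis, then $\db\Oh(X)\le n$.
\end{thm}

$\vtl$ Put $A=\Oh(X)$. By Forster's results (see~\cite[Corollary~3.2]{pir}, applied to the diagonal of $X\times X$) there is an exact sequence of $A^e$-modules
\begin{equation}\label{for}
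0\to\Pc_n\to\cdots\to\Pc_0\to A\to0
\end{equation}
with all $\Pc_q$ projective. Its last arrow has the linear section $a\mapsto(a\ot1)v$, where $v$ is any preimage of $1$. For $n\le1$ the sequence is therefore admissible, and we are done.

Now let $A$ have a basis. It is absolute by the Dynin--Mityagin theorem~\cite[Theorem~28.12]{mv}. Hence the product basis $(y_\iota)$ of $A^{\prot q}$ is absolute too. This means that $\sum|c_\iota(y)|\,\|y_\iota\|$ is a continuous seminorm of $y=\sum c_\iota(y)y_\iota$ for every continuous seminorm $\|\cdot\|$.

Embed $X$ as a closed submanifold in some $\C^p$. It has a connected pseudoconvex neighbourhood $\mathcal U$ with a holomorphic retraction $r:\mathcal U\to X$~\cite{dg,siu}. We apply Section~3 to $Z=\mathcal U\times\mathcal U$ and $t_l=z_l-w_l$. The homomorphism $\alpha_0=(r\times r)^*:A^e\to\Oh(Z)$ makes the Koszul complex a complex of $A^e$-modules. We extend $\alpha_0$ to a chain map from the bimodule bar resolution $\B$ of $A$ to this complex.

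Suppose that $\alpha_{q-1}$ has been constructed. The continuous operator $Sy=\alpha_{q-1}b(1\ot y\ot1)$, $y\in A^{\prot q}$, takes its values in the cycles. By Proposition~\ref{p3} there are $u_\iota$ with $\partial u_\iota=Sy_\iota$ and $\|u_\iota\|_j\le C_j\|Sy_\iota\|_{j'}$ for all $\iota$ and $j$. Since the basis is absolute, the formula
\[
\alpha_q(1\ot y\ot1)=\sum_\iota c_\iota(y)u_\iota
\]
defines a continuous morphism, and $\partial\alpha_q=\alpha_{q-1}b$.

Restricting functions from $Z$ to $X\times X$, we get a chain map $\B\to A^e\ot\bigwedge\C^p$ over the identity of $A$. The latter complex consists of free modules of finite rank and~(\ref{for}) is exact, so there is a chain map $A^e\ot\bigwedge\C^p\to\Pc$ over the identity. There is also such a map $\Pc\to\B$, because the $\Pc_q$ are projective and $\B$ is admissible. The composite $\B\to\B$ vanishes in degrees greater than $n$. By Section~1, $\db A\le n$. $\vtr$

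\medskip

5. We turn to the construction of the domain. Its coordinates will be $\tau$ and $z$.

In the half-plane $\Pi=\{\re\tau>0\}$ put
\[
B_c(\tau)=\frac{\tau-c}{\tau+c},\qquad G_c=-\log|B_c|>0\qquad(c>0).
\]
Let $E$ be the closed countable set formed by the points
\[
a_i=4^i,\quad a_{ij}=4^i(1+4^{-j}),\quad a_{ijk}=4^i(1+4^{-j}+4^{-j-k}),\qquad i,j,k\ge1.
\]
Give them the weights $\eps(a_i)=0$, $\eps(a_{ij})=2^{-i-j}$, $\eps(a_{ijk})=2^{-i-j-k}$, and set
\[
U=\sum_{i,j}\eps(a_{ij})G_{a_{ij}},\qquad V=\sum_{i,j,k}\eps(a_{ijk})G_{a_{ijk}}.
\]
The functions $G_c$, $c\in E$, are uniformly bounded on each compact subset of $\Omega=\Pi\setminus E$. Thus $U$ and $V$ are positive and harmonic on $\Omega$.

The sets $\Omega_s=\{\tau\in\Omega:V(\tau)<s\}$, $s>0$, are connected. Indeed, along each arc $|\tau|=\const$ the function $V$ decreases as $|\arg\tau|$ grows, and $V\le\log\cot(|\arg\tau|/2)$. So every point of $\Omega_s$ is joined to one of two sectors adjacent to the imaginary axis. These sectors are joined through small positive $\tau$, where $V$ is small.

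In the $z$-plane let $P(z)=100z(1-z)$. For $r>25$ the set $\{|P|<r\}$ is a Jordan domain. For $0<r<25$ the set $\{|P|\le r\}$ has two components,
\[
D_0(r)\subset\{\re z<1/2\},\qquad D_1(r)\subset\{\re z>1/2\},
\]
and $P$ maps each of them conformally onto the disc of radius $r$. Put
\[
Z_-=D_0(1/2)\cup D_1(1),\qquad Z_+=D_0(2)\cup D_1(1),
\]
and let $z_*$ be the point of $D_1(1)$ with $P(z_*)=1$. Let $g_\pm$ be the Green function of $\C\setminus Z_\pm$ with pole at infinity, extended by zero to $Z_\pm$. It is continuous and subharmonic, and every polynomial $f$ satisfies the Bernstein--Walsh inequality (see~\cite{ran})
\begin{equation}\label{bw}
|f(z)|\le\|f\|_{Z_\pm}\exp\bigl(g_\pm(z)\deg f\bigr).
\end{equation}

Put $L=10+\max\{g_+(z):|P(z)|\le40\}$. Let $X'\subset\Omega\times\C$ be the open set given by the inequalities
\begin{equation}\label{dom}
g_-(z)<U(\tau)+V(\tau),\qquad g_+(z)<V(\tau),\qquad V(\tau)+\log|P(z)|<L.
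\end{equation}
It is pseudoconvex, being a sublevel set of a plurisubharmonic function on $\Omega\times\C$. Its intersection with the line $z=z_*$ is the connected curve $Y=\Omega_L\times\{z_*\}$. \textit{From now on $X$ is the component of $X'$ containing $Y$.} It is a domain of holomorphy. Since $|P|<e^L$ on $X$, the change of coordinate $\tau\mapsto B_1(\tau)$ makes it bounded.

To a point $a=a_{ijk}$ we attach the following notation:
\[
R=2^{i+j+k},\qquad \xi=B_a(\tau),\qquad t=-\frac1R\log|\xi|,\qquad Q=\sum_{c\in E\setminus\{a,a_{ij}\}}\eps(c)G_c.
\]
On $\Omega$ we have
\begin{equation}\label{uv}
U+V=Q+\eps(a_{ij})G_{a_{ij}}+t,\qquad t<V\le Q+t.
\end{equation}

\begin{prop}\label{p4}
Let $0<\delta<1/10$. Suppose that $i$ is large enough depending on $\delta$, that $j$ is arbitrary, and that $k$ is large enough depending on $\delta,i,j$. Then the disc $\Delta_*=\{|\xi|\le e^{-\delta R}\}$ meets $E$ only at $a$, we have $Q\le\delta$ on $\Delta_*$, and $X$ contains the set
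\[
\Hc=\{(\tau,z):|P(z)|<40,\ \ \max(\delta,g_+(z))<t(\tau)<L-\delta-\log|P(z)|\}.
\]
Moreover, $X$ contains $\Omega_2\times Z_-$, and it contains $\{\tau\}\times Z_+$ whenever $\tau\in\Omega_2$ and $U(\tau)>\max_{Z_+}g_-$.
\end{prop}

$\vtl$ In this proof $C$ denotes absolute constants. Let $c$ be a point of positive weight occurring in $Q$. If its first index is $i'\ne i$, then $G_c(a)\le C4^{-|i-i'|}$. If $c=a_{ij'}$, then $|a-c|\ge\frac12 4^{i-j'}$ and $a+c<3\cdot4^i$, so $G_c(a)\le Cj'$. If $c=a_{ij'k'}$, then $|a-c|\ge\frac12 4^{i-j'-k'}$, so $G_c(a)\le C(j'+k')$. Summation gives $Q(a)\le C2^{-i}$, which is at most $\delta/2$ for large $i$.

All points of $E\setminus\{a\}$ satisfy $|\xi|\ge4^{-j-k-1}$. For large $k$ this number exceeds $3e^{-\delta R}$, and then Harnack's inequality gives $Q\le2Q(a)\le\delta$ on $\Delta_*$. As $k\to\infty$, the disc $\Delta_*$ tends to the pole $a_{ij}$ of $U$. So for large $k$ we have $U>\max_{|P|\le40}g_-$ on $\Delta_*$. Together with~(\ref{uv}), this shows that $\Hc\subset X'$. The other sets in the statement lie in $X'$ directly by~(\ref{dom}).

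The set $\Hc$ is connected, since it is fibred by annuli over the domain $\{|P|<40\}$. It contains $\{t=2\delta\}\times Z_+$, where $V\le3\delta$. Thus it meets $Y$ and both components of $\Omega_2\times Z_-$, and all these sets lie in $X$. Finally, each component of $Z_+$ meets $Z_-$, which gives the last assertion. $\vtr$

\medskip

6. We now show that the shape of $X$ forces many Laurent coefficients of the values of any continuous operator to be exponentially small. Fix an integer $d\ge2$, and put
\[
\mu=1+3+\dots+3^d,\qquad \eta=\frac1{2d+4},\qquad \mathcal C_q=\Oh(Y\times X^q\times Y).
\]
A function in $\mathcal C_q$ depends on $\tau_0,\dots,\tau_{q+1}$ and $z_1,\dots,z_q$; we set $z_0=z_{q+1}=z_*$. For $q=d+1$ let $[\Gamma,Z]$ be the set on which all $\tau_l$ lie in $\Gamma$ and $z_1,\dots,z_{d+1}$ lie in $Z$.

Let $h:\mathcal C_d\to\mathcal C_{d+1}$ be a continuous linear operator, and let $0<\delta<1/10$. We choose the indices $i,j,k$ one after another.

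Take $i$ as in Proposition~\ref{p4}. Choose a closed disc $\Delta_-\subset\Pi$ centred at $a_i$ whose boundary misses $E$, and put $\Gamma_-=\{\tau\in\partial\Delta_-:V(\tau)\le1\}$. The set $[\Gamma_-,Z_-]$ is compact in $Y\times X^{d+1}\times Y$. By continuity there is a compact set $K_-\subset X$ for which the estimate
\begin{equation}\label{cont}
\|h(\phi_0\ot\cdots\ot\phi_{d+1})\|_{[\Gamma_\pm,Z_\pm]}\le\const\prod_{l=0}^{d+1}\|\phi_l\|_{K_\pm}
\end{equation}
holds with the lower sign. The norms of the two outer factors are taken over $K_\pm\cap Y$.

Next take $j$ so large that $a_{ij}$ is interior to $\Delta_-$ and $\eps(a_{ij})G_{a_{ij}}\le\delta$ on $K_-$. Choose a closed disc $\Delta_+\subset\Delta_-$ centred at $a_{ij}$, with boundary missing $E$, on which $U>\max_{Z_+}g_-$. Put $\Gamma_+=\{\tau\in\partial\Delta_+:V(\tau)\le1\}$. Choose a compact set $K_+\subset X$ for which~(\ref{cont}) holds with the upper sign.

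Finally, take $k$ so large that Proposition~\ref{p4} applies, $\Delta_*\subset\Delta_+$, and $t\le\delta$ on $K_-\cup K_+$.

On the annuli of $\Hc$ every $F\in\mathcal C_q$ has a Laurent expansion
\[
F=\sum_{\beta\in\Z^{q+2}}F_\beta(z_1,\dots,z_q)\,\xi_0^{-\beta_0}\cdots\xi_{q+1}^{-\beta_{q+1}},
\]
with coefficients holomorphic for $|P(z_l)|<40$. For a torus $\{t(\tau_l)=t_l\}$ in the product of these annuli, Cauchy's inequality reads
\begin{equation}\label{cau}
|F_\beta(z_1,\dots,z_q)|\le\exp\Bigl(-R\sum_l\beta_lt_l\Bigr)\max_{t(\tau_l)=t_l}|F|.
\end{equation}
We write $F^*_\beta=F_\beta(z_*,\dots,z_*)$ and $\beta^-=\sum_l\max(-\beta_l,0)$.

Let $\nu$ be a large integer, and put $N=R\nu$ and $T=4\mu N$. The notation $u\lesssim v$ means that $u\le e^{C\delta N}v$ for all large $\nu$, \textit{where $C$ depends only on $d$}. How large $\nu$ must be may depend on all the choices made above, but not on the coefficient or the point under consideration. In particular, $\lesssim$ absorbs constants independent of $\nu$, and also polynomials in $\nu$.

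Consider the holomorphic functions
\[
x=\frac{P(z)^R}{\xi},\qquad g=\prod_{c\in E\setminus\{a,a_{ij}\}}B_c(\tau)^{\lfloor T\eps(c)\rfloor};
\]
the product is finite. By~(\ref{dom}), (\ref{uv}) and Proposition~\ref{p4},
\begin{equation}\label{xg}
|x|\le e^{RL}\ \text{ on }X,\qquad |g|\le1,\qquad |g(a)|\ge e^{-\delta T}.
\end{equation}
Since $\sum_c\min(1,T\eps(c))=o(T)$, we also have $\log|g|=-TQ+o(T)$ uniformly on compact subsets of $\Omega$.

By a \textit{test tensor} we mean an element $\phi=\phi_0\ot\cdots\ot\phi_{d+1}\in\mathcal C_d$ with
\[
\phi_l=g^{\kappa_l}x^{\nu\la_l},
\]
where $\kappa_l$ and $\la_l$ are nonnegative integers, $\sum_l\la_l=\mu$, and $\kappa_1,\dots,\kappa_d\ge1$. For $J\subset\{1,\dots,d\}$ put $\la_J=\sum_{l\in J}\la_l$. The two outer factors do not enter these sums.

\begin{prop}\label{p5}
There is $c_0>0$, depending only on $d$, with the following property. Let $\phi$ be a test tensor, let $H=h\phi$, and let $\beta\in\Z^{d+3}$ satisfy $\sum_l\beta_l=\nu\mu$. Then:

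{\rm(i)} $|H^*_\beta|\lesssim e^{-R\beta^-}$;

{\rm(ii)} if there is $l\in\{1,\dots,d+1\}$ such that $|\beta_l-\nu\la_J|\ge\eta\nu$ for all $J\subset\{1,\dots,d\}$, then $|H^*_\beta|\lesssim e^{-c_0N}$.
\end{prop}

$\vtl$ \textit{The estimate coming from the whole of $X$.} By~(\ref{xg}) and the continuity of $h$, on each compact set we have $|H|\le\const\cdot e^{LN\mu}$. Apply~(\ref{cau}) with $t_l=L-2\delta-\log|P(z_l)|$. For $1/2\le|P(z_l)|\le30$ these circles lie in a fixed compact subset of $\Hc$. As $R\sum\beta_l=N\mu$, we obtain
\begin{equation}\label{top}
|H_\beta(z_1,\dots,z_{d+1})|\lesssim\prod_{l=1}^{d+1}|P(z_l)|^{R\beta_l}\qquad(1/2\le|P(z_l)|\le30).
\end{equation}
When all $z_l=z_*$, we may decrease $t_l$ by $1$ for every $l$ with $\beta_l<0$. This gives~(i).

\textit{Splitting the test tensor.} Consider the polynomials
\[
p_K(z)=\sum_{s=K}^{2K}\binom{2K}{s}(1-z)^sz^{2K-s}.
\]
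The binomial formula shows that $|p_K|\le(|P|/25)^K$ for $\re z\ge1/2$, and that $|1-p_K|\le(|P|/25)^K$ for $\re z\le1/2$. It follows that
\begin{equation}\label{idem}
\|P^Kp_K\|_{Z_\pm}\le2\cdot2^{\pm K},\qquad \|P^K(1-p_K)\|_{Z_\pm}\le2.
\end{equation}
Both products have degree at most $4K$. For $J\subset\{1,\dots,d\}$ define $\phi^J$ by multiplying $\phi_l$ by $p_{N\la_l}$ for $l\in J$, and by $1-p_{N\la_l}$ for $l\in\{1,\dots,d\}\setminus J$. Put $H^J=h\phi^J$. Since $h$ is linear, $H=\sum_JH^J$.

By~(\ref{dom}), (\ref{uv}) and the choice of $j$ and $k$, we have $g_\pm(z)\le Q(\tau)+2\delta$ and $t\le\delta$ on $K_\pm$. Combine this with~(\ref{bw}) and with $\log|g|=-TQ+o(T)$. For every polynomial $f(z)$ of degree at most $T$ we get
\[
\|g^\kappa\xi^{-\nu\la}f\|_{K_\pm}\lesssim\|f\|_{Z_\pm}\qquad(\kappa\ge1,\ 0\le\la\le\mu).
\]
The outer factors are at most $e^{\delta N\mu}$ in modulus on $K_\pm\cap Y$. Hence~(\ref{cont}) and~(\ref{idem}) give
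\begin{equation}\label{gam}
\|H^J\|_{[\Gamma_\pm,Z_\pm]}\lesssim2^{\pm N\la_J}.
\end{equation}

\textit{Moving the estimates to the point $a$.} Put $W=V+\sum_{c\in E}\eps'(c)G_c$, where the numbers $\eps'(c)>0$ are summable and so small that $W\le4\delta$ on the circle $t=2\delta$. The function $W$ is lower semicontinuous on $\Pi$, harmonic on $\Omega$ and infinite on $E$. Therefore $S_\pm=\{\tau\in\Delta_\pm:W(\tau)\le1\}$ is a compact subset of $\Omega_2$ containing this circle. Each boundary point of $S_\pm$ lies in $\Gamma_\pm$ or satisfies $W=1$.

Since $z$ is bounded on $X$, (\ref{xg}) and the continuity of $h$ give $|H^J|\le e^{C_1N}$ on $[S_\pm,Z_\pm]$ for large $\nu$, with $C_1$ depending only on $d$. Fix $z_1,\dots,z_{d+1}\in Z_\pm$. The function
\[
\log|H^J|-(C_1+\mu)N\sum_{l=0}^{d+2}W(\tau_l)
\]
is subharmonic in each $\tau_l$. So its maximum over $S_\pm^{d+3}$ is attained at a point with all $\tau_l\in\partial S_\pm$. If all $\tau_l$ lie in $\Gamma_\pm$, then~(\ref{gam}) applies. Otherwise some $W(\tau_l)$ equals $1$, and the value is at most $-\mu N\le\pm N\la_J\log2$. On the torus $t(\tau_l)=2\delta$ we have $W(\tau_l)\le4\delta$, and consequently $|H^J|\lesssim2^{\pm N\la_J}$ there. By~(\ref{cau}),
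\begin{equation}\label{low}
|H^J_\beta(z_1,\dots,z_{d+1})|\lesssim2^{\pm N\la_J}\qquad(z_1,\dots,z_{d+1}\in Z_\pm).
\end{equation}

\textit{Comparing the three estimates.} Let $l$ be as in~(ii), and put $s_0=R\beta_l$. Then $|s_0-N\la_J|\ge\eta N$ for all $J$. Let $\Phi(z)$ and $\Phi^J(z)$ be the values of $H_\beta$ and $H^J_\beta$ when $z_l=z$ and all other variables equal $z_*$. On $D_0(2)$ expand them in powers of $P$:
\[
\Phi=\sum_{s\ge0}\gamma_sP^s,\qquad \Phi^J=\sum_{s\ge0}\gamma^J_sP^s,\qquad \gamma_s=\sum_J\gamma_s^J.
\]
Use~(\ref{top}) and~(\ref{low}) on the boundaries of $D_0(1/2)$ and $D_0(2)$. Cauchy's inequality gives
\[
|\gamma_s|\lesssim2^{-|s-s_0|},\qquad |\gamma^J_s|\lesssim2^{-|s-N\la_J|}.
\]
Apply the first bound when $|s-s_0|\ge\eta N/2$, and the second otherwise. We find that $\sum_s|\gamma_s|\lesssim2^{-\eta N/2}$.

Thus $|\Phi P^{-s_0}|\lesssim2^{-\eta N/2}$ on $\partial D_0(1)$. By~(\ref{top}), $|\Phi P^{-s_0}|\lesssim1$ on the closure of the fixed domain
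\[
\{|P|<30\}\setminus\bigl(D_0(1)\cup D_1(1/2)\bigr),
\]
which contains $z_*$. Let $\theta>0$ be the harmonic measure of $\partial D_0(1)$ at $z_*$ in this domain. The two-constants theorem gives $|H^*_\beta|=|\Phi(z_*)|\lesssim2^{-\theta\eta N/2}$. $\vtr$

\medskip

7. It remains to see that an operator with these properties cannot be a homotopy.

\begin{thm}\label{t3}
For the domain $X$ and the curve $Y$ of Section~$5$,
\[
\hd_{\Oh(X)}\Oh(Y)=\infty.
\]
\end{thm}

$\vtl$ Suppose that this dimension is less than some $d\ge2$. Tensoring the bar resolution of $\Oh(Y)$ with $\Oh(Y)$ over $\Oh(X)$, we get the spaces $\mathcal C_q$ with the differential~(\ref{bar}). By~(\ref{bhb}) there is a continuous linear operator $h:\mathcal C_d\to\mathcal C_{d+1}$ with $bhb=b$. We apply Section~6 to $h$, with a number $\delta$ to be specified at the end.

Put $f_r=gx^{\nu3^r}$ for $r=0,\dots,d$, and
\[
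\omega=1\ot f_0\ot\cdots\ot f_d\ot1\in\mathcal C_{d+1}.
\]
Each of the $d+2$ terms of $b\omega$ is, up to sign, a test tensor. Its numbers $\la_1,\dots,\la_d$ are the sums of $d$ disjoint nonempty subsets of $\{1,3,\dots,3^d\}$. So for each term the following holds:
\begin{equation}\label{dig}
\begin{gathered}
\text{all ternary digits of the numbers $\la_J$ are $0$ or $1$,}\\
\text{and at least one of $1,3,\dots,3^d$ is not of the form $\la_J$.}
\end{gathered}
\end{equation}

Let $\sigma=(\sigma_1,\dots,\sigma_d)=(1+3,\,3^2,\dots,3^d)$, so that $\sum\sigma_l=\mu$. For $F\in\mathcal C_d$ let $\Theta(F)$ be the sum of the coefficients $F^*_\beta$ over all $\beta\in\Z^{d+2}$ such that
\begin{equation}\label{win}
\sum_{l=0}^{d+1}\beta_l=\nu\mu,\qquad |\beta_l-\nu\sigma_l|<\nu/2\quad(l=1,\dots,d).
\end{equation}
Sums of Laurent coefficients with fixed $\sum\beta_l$ converge absolutely, because the Laurent series does so on a torus with equal radii.

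The function $g$ is holomorphic at $a$, and $x=1/\xi$ on $Y$. So in each term of $b\omega$ only the coefficient with $\beta_l=\nu\la_l$ for all $l$ can contribute to $\Theta$, and this coefficient is $\pm g(a)^{d+1}$. The inequalities in~(\ref{win}) select the term containing the factor $f_0f_1$. By~(\ref{xg}),
\begin{equation}\label{big}
|\Theta(b\omega)|=|g(a)|^{d+1}\ge e^{-4(d+1)\mu\delta N}.
\end{equation}

Now let $\phi$ be one of the test tensors in $b\omega$, and let $H=h\phi$. For $\beta\in\Z^{d+3}$ with $\sum\beta_l=\nu\mu$, call an index $q\in\{0,\dots,d+1\}$ \textit{active} if~(\ref{win}) holds after the pair $\beta_q,\beta_{q+1}$ is replaced by its sum. By~(\ref{bar}),
\[
\Theta(bH)=\sum_{\sum\beta_l=\nu\mu}\chi(\beta)H^*_\beta,\qquad \chi(\beta)=\sum_{q\text{ active}}(-1)^q.
\]
Call $\beta$ \textit{regular} if $\beta^-<\eta\nu$ and there are numbers $y_1,\dots,y_{d+1}$, each of the form $\la_J$, with $|\beta_l-\nu y_l|<\eta\nu$. We claim that $\chi(\beta)=0$ for regular $\beta$.

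First, the inequality
\[
\nu\sum_{l=1}^{d+1}y_l<\nu\mu+\beta^-+(d+1)\eta\nu<\nu(\mu+1/2)
\]
shows that $\sum y_l\le\mu$. Since $\eta<1/4$, an index $q$ is active exactly when the corresponding operation turns $y=(y_1,\dots,y_{d+1})$ into $\sigma$. For $q=0$ the operation deletes $y_1$, and for $q=d+1$ it deletes $y_{d+1}$. For the other $q$ it replaces $y_q,y_{q+1}$ by their sum.

Suppose that some $q$ is active. If an entry is deleted, it must be zero, because $\sum\sigma_l=\mu$. If two entries are added, one of them must be zero. Indeed, by~(\ref{dig}) their ternary digits add without carrying. If both were nonzero, we would have $q=1$ and $\{y_1,y_2\}=\{1,3\}$. Then $y$ would contain all of $1,3,\dots,3^d$, contrary to~(\ref{dig}). Hence $y$ is obtained from $\sigma$ by inserting a zero at some place $p$. All entries of $\sigma$ are positive, so the active indices are exactly $p-1$ and $p$. Their contributions cancel, and the claim is proved.

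If $\beta$ is not regular, Proposition~\ref{p5} gives
\[
|H^*_\beta|\lesssim e^{-c_1N}e^{-R\beta^-/2},\qquad c_1=\tfrac12\min(\eta,c_0).
\]
Here we use~(i) when $\beta^-\ge\eta\nu$, and the geometric mean of~(i) and~(ii) otherwise. There are at most $(\nu\mu+2s+1)^{d+3}$ indices $\beta$ with $\sum\beta_l=\nu\mu$ and $\beta^-=s$. So the sum of the factors $e^{-R\beta^-/2}$ is bounded by a polynomial in $\nu$. As $|\chi|\le d+2$, we get $|\Theta(bH)|\lesssim e^{-c_1N}$. Summing over the terms of $b\omega$, we obtain
\[
|\Theta(b\omega)|=|\Theta(bhb\omega)|\lesssim e^{-c_1N}.
\]
Comparison with~(\ref{big}) gives $c_1\le C\delta$, where $c_1>0$ and $C$ depend only on $d$. This is false if $\delta$ was chosen small enough. $\vtr$

\medskip

Theorems~\ref{t2} and~\ref{t3} together have the following consequence.

\begin{cor}
There is a bounded domain of holomorphy $X\subset\C^2$ with $\dg\Oh(X)=\db\Oh(X)=\infty$. The bimodule Koszul resolution of $\Oh(X)$ is not admissible, and the space $\Oh(X)$ has no Schauder basis.
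\end{cor}

By the reduction in Section~1, Proposition~\ref{p1} and Theorem~\ref{t2} give part~(a) of Theorem~\ref{t1}, and the corollary gives part~(b).

\end{document}
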